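\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
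\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmn}{\mathrm{n}}
\newcommand{\nle}{\mathrm{n}_{\le}}
\newcommand{\kr}{k_{\mathrm{r}}}
\newcommand{\kc}{k_{\mathrm{c}}}
\newcommand{\ki}{k_{\mathrm{i}}^-}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gker}{gker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{The instability index of a general quadratic pencil, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the eigenvalues with positive real part of a quadratic pencil
$\cA+\lambda\cB+\lambda^2\cC$, where $\cA,\cC$ are self-adjoint and $\cB$ is
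skew-adjoint or, more generally, accretive. Bronski, Johnson and Kapitula related this
number to the negative indices of $\cA$ and $\cC$, assuming compactness, invertibility
of $\cC$, and two conditions on the kernel of $\cA$. We prove an index formula which
needs none of these. Both $\cA$ and $\cC$ may have arbitrary kernels and no spectral
gap, damping may be present on any part of the system, and the pencil may fail to be
invertible for every $\lambda$. We assume only that the two negative indices are finite
and that the pencil has closed range at one point of the right half-plane, and we show
that these conditions are also necessary for the count to be finite. As applications
we find the exact number of unstable eigenvalues for locally damped wave equations with
degenerate inertia, and for every periodic wave of the ``good'' Boussinesq equation. In
the latter problem all co-periodic instabilities are real, which settles a case left
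open by those authors.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:1}

Whether a steady state or a traveling wave of a physical model can be observed is
decided, in the first instance, by the linearization about it. If the model is second
order in time, the linearized equation typically has the form
\begin{equation}\label{e:ode}
\cC\partial_t^2u+\cB\partial_tu+\cA u=0,
\end{equation}
and exponentially growing solutions correspond to eigenvalues with positive real part of
the quadratic pencil
\[
\cP(\lambda):=\cA+\lambda\cB+\lambda^2\cC .
\]
The stiffness $\cA$ and the mass $\cC$ are self-adjoint. For a Hamiltonian system $\cB$
is skew-adjoint, and in the presence of friction it has a nonnegative real part. An
instability index theorem relates the unstable eigenvalues to the numbers
$\rmn(\cA),\rmn(\cC)$ of negative directions of the coefficients, which are much easier
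to find.

Our starting point is the theorem of Bronski, Johnson and Kapitula
\citep[Theorem~3.1]{BJK}. Let $\kr$ and $\kc$ count the real and the nonreal eigenvalues
in the open right half-plane, and let $\ki$ be the total negative Krein index of the
nonzero imaginary eigenvalues. They showed that
\begin{equation}\label{e:BJK}
\kr+\kc+\ki=\rmn(\cA)+\rmn(\cC)-\rmn\bigl((\cC-\cB\cA^{-1}\cB)|_{\ker\cA}\bigr),
\end{equation}
provided that $\cB$ is skew-symmetric, compactness conditions make the spectrum discrete,
$\cC$ is invertible, $\cB$ maps $\ker\cA$ into its orthogonal complement, and the matrix
in the last term is nonsingular.

Let us recall what else is known. The case of invertible $\cA$ goes back to Shkalikov
\citep{Sh}. Matrix polynomials were treated in \citep{KHKT,KM,KB}; the graphical counts
of \citep{KM,KB} permit any structure at $\lambda=0$, and are evaluated at infinity when
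the leading coefficient is invertible. The account in \citep{KPS} retains the hypotheses
of \eqref{e:BJK}. The most general Hamiltonian result is due to Lin and Zeng \citep{LZ}.
It concerns $\partial_tw=JLw$ with $\rmn(L)<\infty$, and it allows continuous spectrum,
embedded eigenvalues and arbitrary Jordan chains. It thus applies to \eqref{e:ode} when
there is no damping and the equation can be recast as such an evolution problem. For
damped systems the classical result is the Kelvin--Tait--Chetaev theorem (see
\citep{Za,MO}). Cheng, Lin and Wang \citep[Theorems~2.2 and~2.5]{CLW} recently proved it,
in the form $\kr+\kc=\rmn(\cA)$, without compactness or a spectral gap, assuming that the
damping is coercive and $\cC$ is positive definite. Matrix pencils whose determinant may
vanish identically were analyzed in \citep{MMW} for semidefinite coefficients. Behind
many of these results stands Pontryagin's invariant subspace theorem \citep{Po,IKL}. In
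particular, if $\cB$ is bounded and skew-adjoint and the pencil is invertible somewhere,
then $-\cP(\rmi\mu)/\mu$ is a generalized Nevanlinna function, and an abstract count of
its generalized zeros is available from the Krein--Langer theory; see \citep{Lu}.

Natural problems fall outside these theorems. The mass is singular when part of the
system has no inertia, friction often acts on only part of the system, and a gauge
freedom makes $\cP(\lambda)$ singular for all $\lambda$. Our goal is a single formula which
covers all of these cases together. We assume only that
\begin{equation}\label{H}
\kappa:=\rmn(\cA)+\rmn(\cC)<\infty,\quad\text{and $\cP(\lambda)$ has closed range for some
$\lambda$ with $\Re\lambda>0$.}\tag{H}
\end{equation}
For matrices this is no assumption at all. We prove in Theorem~\ref{t:main} that
\begin{equation}\label{e:main}
\kr+\kc+\ki+k_0+k_\infty+d=\rmn(\cA)+\rmn(\cC).
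\end{equation}
The integer $d$ vanishes precisely when the pencil is invertible at some point of the
right half-plane. In that case $k_0$ and $k_\infty$ are computed from explicit forms
built on $\ker\cA$ and $\ker\cC$. The formula cannot be pushed further: by
Theorem~\ref{t:nec}, if \eqref{H} fails then the essential spectrum makes an infinite
contribution to the left-hand side.

We proceed as follows. In Section~\ref{s:2} the pencil is reduced to a contraction in a
space with an indefinite inner product, without inverting any coefficient. In
Section~\ref{s:3} we prove \eqref{e:main} and the necessity of \eqref{H}, and then
identify two classes of pencils, damped and reversible, for which the Krein index
disappears from the count. Section~\ref{s:4} contains one application for each class.
The second concerns periodic waves of the ``good'' Boussinesq equation, for which
\citep{BJK} left open whether a wave of index two can be spectrally stable. We show that
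it always has two positive eigenvalues.

\section{Preliminary result: reduction to a contraction}\label{s:2}

\noindent\textbf{Notation:} $\C_+$ is the open right half-plane, and
$\gker\cT=\bigcup_m\ker\cT^m$. For a Hermitian form $h$ on a vector space, $\rmn(h)$ and
$\nle(h)$ are the largest dimensions of subspaces on which $h$ is negative definite and
nonpositive, respectively. If $\rmn(h)$ is finite, then $\nle(h)$ exceeds it by the
dimension of the null space of $h$. We often use the Cauchy--Schwarz inequality in the
following way: if $h$ is semidefinite and $h(x,x)=0$, then $h(x,\cdot)=0$.

\medskip

Throughout, $X$ is a complex Hilbert space, $\cA$ and $\cC$ are bounded and self-adjoint,
and $\cB$ is maximal accretive. This means that $\cB$ is densely defined,
$\Re\langle\cB v,v\rangle\ge0$, and $\cB+1$ is onto; every skew-adjoint operator
qualifies. For differential operators one takes $X$ to be the form domain and lets the
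coefficients represent the forms. Since $\ker\cB=\ker\cB^*$, the common kernel of
$\cA,\cB,\cC$ reduces all three operators. We discard it, and so assume that it is
trivial. The pencil is called \emph{regular} if $\cP(\lambda)$ is boundedly invertible for
some $\lambda\in\C_+$. Set
\[
\alpha=|\cA|^{1/2},\quad\gamma=|\cC|^{1/2},\quad\cJ_\cA=\sgn\cA,\quad\cJ_\cC=\sgn\cC .
\]

\subsection{The Fredholm property}

Suppose $\kappa<\infty$. For $\lambda\in\C_+$ the operator
$\cG(\lambda)=\cB+\lambda^{-1}|\cA|+\lambda|\cC|$ is maximal accretive, differs from
$\cP(\lambda)/\lambda$ by an operator of finite rank, and satisfies
\[
\Re\langle\cG(\lambda)v,v\rangle\ge(\Re\lambda)\bigl(|\lambda|^{-2}\|\alpha v\|^2+\|\gamma v\|^2\bigr).
\]
It is therefore injective, because the common kernel is trivial. If $\cP(\lambda_0)$ has
closed range, it follows that $\cG(\lambda_0)$ is bounded below. If
$\cG(\lambda)v_n\to0$ for a bounded sequence, the inequality gives $\alpha v_n\to0$ and
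$\gamma v_n\to0$; hence $\cG(\lambda_0)v_n\to0$ and $v_n\to0$. Thus every $\cG(\lambda)$ is
bounded below. A maximal accretive operator which is bounded below is invertible, so we
have:

\begin{lemma}\label{l:fred}
If \eqref{H} holds, then $\cB+|\cA|+|\cC|$ is boundedly invertible, and $\cP(\lambda)$ is
Fredholm of index zero for every $\lambda\in\C_+$.
\end{lemma}

\subsection{The linearization}

We describe the state of \eqref{e:ode} by $(\alpha u,\gamma\partial_tu)$. This lies in
\[
Y=(\ker\cA)^\perp\times(\ker\cC)^\perp,
\]
on which $\cJ=\cJ_\cA\oplus\cJ_\cC$ is a self-adjoint involution. Put
$[w,w']=\langle\cJ w,w'\rangle$ and $q(w)=[w,w]$, so that $q$ is the energy. The
orthogonal projection $\Pi_-=(1-\cJ)/2$ has rank $\kappa$ and is injective on every
nonpositive subspace. Such a subspace therefore has dimension at most $\kappa$.

Since $\cB$ is closed,
\[
Z=\{z=(a,v,b):\ (a,b)\in Y,\ v\in\dom\cB,\ \alpha\cJ_\cA a+\cB v+\gamma\cJ_\cC b=0\}
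\]
is a closed subspace of $X^3$. Define bounded operators $\cE,\cF:Z\to Y$ by
\[
\cE z=(a,\gamma v),\qquad\cF z=(\alpha v,b).
\]
With $z=(\alpha u,\partial_tu,\gamma\partial_t^2u)$, equation \eqref{e:ode} becomes
$\partial_t\cE z=\cF z$. Note that $\cE z=\cF z=0$ implies $z=0$. Interchanging $\cA$ and
$\cC$, which gives the \emph{reversed} pencil $\lambda^2\cP(1/\lambda)$, interchanges $\cE$
and $\cF$. The equation defining $Z$ yields the energy identity
\begin{equation}\label{e:energy}
[\cF z,\cE z']+[\cE z,\cF z']=-\delta(z,z'),\qquad
\delta(z,z'):=\langle\cB v,v'\rangle+\langle v,\cB v'\rangle,
\end{equation}
and the form $\delta$ is nonnegative. For $\lambda\ne0$, the equation
$(\cF-\lambda\cE)z=(f_1,f_2)$ is equivalent to
\begin{equation}\label{e:res}
\cP(\lambda)v=\alpha\cJ_\cA f_1-\lambda\gamma\cJ_\cC f_2,\qquad
a=(\alpha v-f_1)/\lambda,\qquad b=\lambda\gamma v+f_2 .
\end{equation}
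Hence $\cF-\lambda\cE$ and $\cP(\lambda)$ have isomorphic kernels, and the range of the
first is the preimage of the range of the second under a bounded map. If $\cP(\lambda)$ is
Fredholm, then so is $\cF-\lambda\cE$, and its index is at least as large.

A \emph{chain} at $\lambda\in\C$ is a sequence $z_0,\dots,z_m\in Z$ with
\[
(\cF-\lambda\cE)z_j=\cE z_{j-1},\qquad z_{-1}:=0;
\]
leading zeros are allowed. The \emph{root space} $E_\lambda\subset Y$ is the linear space of
all vectors $\cE z_m$ so obtained. Chains at $\infty$, and the space $E_\infty$, are defined
as at $\lambda=0$ with $\cE$ and $\cF$ interchanged. A chain at $\lambda\in\C$ is the same
thing as a solution $\rme^{\lambda t}\sum_jt^{m-j}z_j/(m-j)!$ of $\partial_t\cE z=\cF z$. For
$\lambda\ne0$, therefore, $E_\lambda$ consists of the initial states of the solutions
$\rme^{\lambda t}p(t)$ of \eqref{e:ode}, with $p$ a polynomial.

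Finally, a \emph{null polynomial} is a $Z$-valued polynomial with
$(\cF-\mu\cE)y(\mu)\equiv0$. Let $S$ be the span of all vectors $\cE y(\mu)$, and set
\[
d:=\dim S .
\]
By \eqref{e:res}, $S$ is also spanned by the vectors $(\alpha u(\mu),\mu\gamma u(\mu))$ for
polynomials $u$ with $\cP(\mu)u(\mu)\equiv0$. A regular pencil is invertible on an open
set, so it has $d=0$.

\subsection{Removing the singular part}

Assume \eqref{H}. We factor out $S$, as is done with the singular chains of a linear
relation in finite dimensions \citep{SSW}, and then take a Cayley transform. Orthogonal
complements with respect to $[\cdot,\cdot]$ are denoted by $[\perp]$.

\step{The position of $S$.} Let $y$ be a null polynomial. For $\mu\in\rmi\R$,
\eqref{e:energy} gives $\delta(y(\mu),y(\mu))=0$. Thus $\delta(y(\mu),\cdot)=0$ for
imaginary $\mu$, and hence for all $\mu$. For a chain at $\lambda\in\C$,
\eqref{e:energy} now reads
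\[
(\lambda+\bar\mu)[\cE z_j,\cE y(\mu)]+[\cE z_{j-1},\cE y(\mu)]=0,
\]
and induction shows that $\cE z_j\in S^{[\perp]}$. On the other hand, the Taylor
coefficients $y_j$ of $y$ about $\lambda$ form a chain, and they span the same space as the
values of $y$. Consequently
\begin{equation}\label{e:S}
S\subset E_\lambda\subset S^{[\perp]} .
\end{equation}
This also holds for $\lambda=\infty$, since $\mu^{\deg y}y(1/\mu)$ is a null polynomial of
the reversed pencil and the vectors $\cF y(\mu)=\mu\cE y(\mu)$ span $S$. In particular $q$
vanishes on $S$, and $d\le\kappa$.

Identify $\widehat Y=S^{[\perp]}/S$ with the Hilbert space complement of $S\oplus\cJ S$.
This complement is invariant under $\cJ$, and $q$ has $d$ negative directions on
$S\oplus\cJ S$. Hence $q$ has $\kappa-d$ negative directions on $\widehat Y$.

\step{The quotient pencil.} Let
\[
Z_0=\{z:\cE z,\cF z\in S\},\qquad Z_1=\{z:\cE z,\cF z\in S^{[\perp]}\},
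\]
and let $\widehat\cE,\widehat\cF:Z_1/Z_0\to\widehat Y$ be the induced operators. By
\eqref{e:S} every chain lies in $Z_1$, so it projects to a chain of the quotient pencil.
Conversely, suppose $(\cF-\lambda\cE)z_j\in\cE z_{j-1}+S$ and $\cE z_{j-1}\in E_\lambda$. Then
$(\cF-\lambda\cE)z_j\in E_\lambda$, so $z_j$ extends some chain and $\cE z_j\in E_\lambda$. The
same argument applies at $\infty$. Thus the root spaces of the quotient pencil are the
spaces $E_\lambda/S$.

The space $Z_1$ is the common kernel of the functionals $z\mapsto[\cF z,r]+[\cE z,r']$ with
$(r,r')\in S\times S$. If $z'\in Z_0$, then $\delta(z',z')=0$, and by \eqref{e:energy} the
functional given by $(r,r')=(\cE z',\cF z')$ vanishes identically. Therefore
$\codim Z_1\le2d-\dim Z_0$. For $\lambda\in\C_+$, Lemma~\ref{l:fred} and the additivity of
the index give
\begin{equation}\label{e:ind}
\ind(\widehat\cF-\lambda\widehat\cE)=\ind(\cF-\lambda\cE)-(\dim Z_0-d)-(\codim Z_1-d)\ge0 .
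\end{equation}

\step{The quotient pencil is regular.} Suppose that $\widehat\cF-\lambda\widehat\cE$ has a
kernel at $\kappa+1$ distinct points $\lambda_i\in\C_+$. The identity
$(\cF-\lambda\cE)y_j=\cE y_{j-1}$ for Taylor coefficients shows that
$(\cF-\lambda\cE)Z_0=S$. We may therefore choose representatives $z_i\notin Z_0$ with
$\cF z_i=\lambda_i\cE z_i$; in particular $\cE z_i\notin S$. By \eqref{e:energy}, the energy
of $\sum c_i\rme^{\lambda_it}\cE z_i$ is nonincreasing in $t$, and it tends to zero as
$t\to-\infty$. So the vectors $\cE z_i$ span a nonpositive subspace, and there is a
nontrivial relation $\sum c_i\cE z_i=0$. But then
\[
y(\mu)=\sum_ic_i\prod_{l\ne i}(\mu-\lambda_l)\,z_i
\]
is a null polynomial. Evaluating it at a point $\lambda_i$ with $c_i\ne0$ gives
$\cE z_i\in S$, a contradiction.

In view of \eqref{e:ind}, $\widehat\cF-\lambda\widehat\cE$ is invertible at all but at most
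$\kappa$ points of $\C_+$. If $d=0$, then $\cP(\lambda)$ is injective at these points, and
it is invertible by Lemma~\ref{l:fred}.

\step{The Cayley transform.} Fix $s>0$ such that $\widehat\cF-s\widehat\cE$ is invertible, and
set
\[
\cU=(\widehat\cF+s\widehat\cE)(\widehat\cF-s\widehat\cE)^{-1},\qquad
\zeta(\lambda)=\frac{\lambda+s}{\lambda-s},\qquad\zeta(\infty)=1 .
\]
If $x=(\widehat\cF-s\widehat\cE)z$, then
$q(\cU x)-q(x)=4s\Re[\widehat\cF z,\widehat\cE z]\le0$, and
\begin{equation}\label{e:cayley}
2s\,\widehat\cE z=(\cU-1)x,\qquad2\widehat\cF z=(\cU+1)x .
\end{equation}
For $\lambda\ne s,\infty$ the chain equations become
$(s-\lambda)(\cU-\zeta)x_j=(\cU-1)x_{j-1}$, and $\cU-1$ is bijective on
$\ker(\cU-\zeta)^{m+1}$. At $\infty$ they become $(\cU-1)x_j=s(\cU+1)x_{j-1}$, and $\cU+1$
is bijective on $\ker(\cU-1)^{m+1}$. In both cases, sending a chain $z_0,\dots,z_m$ to its
root vector is a bijection onto $\ker(\cU-\zeta)^{m+1}$. We have proved:

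\begin{lemma}\label{l:red}
Assume \eqref{H}. Then $d\le\kappa$, and $d=0$ if and only if the pencil is regular. The
form $q$ has $\kappa-d$ negative directions on $\widehat Y$, the bounded operator $\cU$
satisfies $q(\cU x)\le q(x)$, and
\[
E_s/S=\{0\},\qquad E_\lambda/S=\gker(\cU-\zeta(\lambda))\quad(\lambda\in\C\cup\{\infty\},\ \lambda\ne s).
\]
If the pencil is regular, then the chains $z_0,\dots,z_m$ at $\lambda$ correspond
bijectively to $\ker(\cU-\zeta(\lambda))^{m+1}$. In particular, $\dim E_\lambda$ is the
algebraic multiplicity of $\lambda$ for $\lambda\in\C_+$.
\end{lemma}

\section{Main result: the instability index theorem}\label{s:3}

For $\lambda$ in the closed right half-plane, and for $\lambda=\infty$, define the local index
\[
k(\lambda):=\nle\bigl(q|_{E_\lambda/S}\bigr).
\]
We will see that $k(\lambda)=\dim(E_\lambda/S)$ if $\lambda\in\C_+$. Set
\[
\kr=\sum_{\lambda>0}k(\lambda),\quad\kc=\sum_{\lambda\in\C_+\setminus\R}k(\lambda),\quad
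\ki=\sum_{\mu\in\R\setminus\{0\}}k(\rmi\mu),\quad k_0=k(0),\quad k_\infty=k(\infty).
\]
The use of nonpositive rather than negative directions follows \citep{LZ}.

\subsection{The count}

First consider any Hilbert space $Y$ with an involution $\cJ$ as above,
$\operatorname{rank}\Pi_-=\kappa<\infty$, and any bounded operator $\cU$ with
$q(\cU x)\le q(x)$. Write $G_\zeta=\gker(\cU-\zeta)$. Call a subspace $N$ \emph{admissible}
if it is nonpositive, invariant, of dimension $\kappa$, and the eigenvalues of $\cU|_N$
satisfy $|\zeta|\ge1$. The existence of such a subspace is the classical extension of
Pontryagin's theorem to contractions \citep{IKL}. We recall the argument, since the limit
it contains is needed again later.

\step{The upper bound.} If $x\in G_{\mathrm{out}}:=\sum_{|\zeta|>1}G_\zeta$, then
$q(x)\le q(\cU^{-n}x)\to0$, where the inverse is taken in $G_{\mathrm{out}}$. So
$G_{\mathrm{out}}$ is nonpositive.

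Now let $|\zeta|=1$, and let $W\subset G_\zeta$ be a nonpositive subspace of maximal
dimension $k$. It lies in a finite-dimensional invariant subspace on which $\bar\zeta\cU$ is
unipotent. The subspaces $(\bar\zeta\cU)^nW$, $n\ge0$, are nonpositive, and their Pl\"ucker
coordinates are polynomials in $n$. Hence they converge to a $k$-dimensional subspace
$W_\zeta$, which is nonpositive and invariant.

For $x\in W_\zeta$ the function $n\mapsto q(\cU^nx)$ is a polynomial which is nonincreasing
and nonpositive on all of $\mathbb{Z}$, so it is constant. The nonnegative form
$[x,x']-[\cU x,\cU x']$ therefore vanishes for $x\in W_\zeta$ and all $x'\in Y$. If
$x'\in G_{\zeta'}$ with $|\zeta'|\ge1$ and $\zeta'\ne\zeta$, we obtain
\[
[x,x']=[\cU^nx,\cU^nx']=(\zeta\overline{\zeta'})^np(n)\qquad(n\ge0)
\]
with $p$ a polynomial. As $\zeta\overline{\zeta'}\ne1$, this forces $[x,x']=0$. The direct
sum of $G_{\mathrm{out}}$ and the spaces $W_\zeta$ is thus nonpositive, and
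\begin{equation}\label{e:upper}
\sum_{|\zeta|\ge1}\nle(q|_{G_\zeta})\le\kappa .
\end{equation}

\step{Limits of admissible subspaces.} Let $\cU_n\to\cU$ in norm, and let $N_n$ be admissible
for $\cU_n$. The map $\Pi_-:N_n\to\ran\Pi_-$ is bijective. Its inverse $\Gamma_n$ satisfies
$\|(1-\Pi_-)\Gamma_nx\|\le\|x\|$ and
\[
\cU_n\Gamma_n=\Gamma_n\Lambda_n,\qquad\Lambda_n:=\Pi_-\cU_n\Gamma_n .
\]
Along a subsequence $\Gamma_n\to\Gamma$ weakly, and the $\kappa\times\kappa$ matrices
$\Lambda_n$ converge to some $\Lambda$. In the limit $\cU\Gamma=\Gamma\Lambda$,
$\Pi_-\Gamma=1$ and $\|(1-\Pi_-)\Gamma x\|\le\|x\|$. So $\ran\Gamma$ is admissible for $\cU$,
and its eigenvalues are the limits of those of $\cU_n|_{N_n}$.

\step{Existence.} For $0<\epsilon<1$ let $\cU_\epsilon=\cU(1-\epsilon\cJ)$. Then
$q(\cU_\epsilon x)\le q(x)-\epsilon\|x\|^2$, so $\cU_\epsilon$ has no eigenvalue of modulus
one. Since $\|\cU x\|^2\le\|x\|^2+2\|\Pi_-\cU x\|^2$, the operator $\cU$ is a finite-rank
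perturbation of a Hilbert space contraction. So
$\cU_\epsilon=(1-\epsilon)\cU+2\epsilon\cU\Pi_-$ is a finite-rank perturbation of an operator
of norm at most $1-\epsilon$.

It follows that $Y=N_\epsilon\oplus N_\epsilon'$, where $N_\epsilon$ is the finite-dimensional
spectral subspace for $|\zeta|>1$, and $\cU_\epsilon^n\to0$ on $N_\epsilon'$. As above,
$N_\epsilon$ is nonpositive. On $N_\epsilon'$ we have $q(x)\ge q(\cU_\epsilon^nx)\to0$, so
$N_\epsilon'\cap\ran\Pi_-=\{0\}$ and $\dim N_\epsilon\ge\kappa$. Thus $N_\epsilon$ is
admissible for $\cU_\epsilon$. Letting $\epsilon\to0$ gives an admissible subspace for $\cU$.

Any admissible $N$ is the direct sum of the nonpositive subspaces $N\cap G_\zeta$, whose
dimensions add up to $\kappa$. Comparison with \eqref{e:upper} gives:

\begin{lemma}\label{l:count}
The space $G_\zeta$ is nonpositive for $|\zeta|>1$. Admissible subspaces exist, and each of
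them satisfies $\dim(N\cap G_\zeta)=\nle(q|_{G_\zeta})$ for all $|\zeta|\ge1$. Equality holds
in \eqref{e:upper}. The $\kappa$ points $\zeta$, repeated according to these dimensions,
depend continuously on $\cU$ in the operator norm.
\end{lemma}

The map $\lambda\mapsto\zeta(\lambda)$ takes $(\overline{\C_+}\cup\{\infty\})\setminus\{s\}$ onto
$\{|\zeta|\ge1\}$. Applying Lemma~\ref{l:count} to the operator of Lemma~\ref{l:red} gives
$\sum_\lambda k(\lambda)=\kappa-d$, which is \eqref{e:main}.

\subsection{The contributions of zero and infinity}

It remains to express $k_0$ and $k_\infty$ through the coefficients. For $f\in\ran\alpha$ write
\[
\langle\cA^{-1}f,f\rangle:=\langle\cJ_\cA a,a\rangle,\qquad\text{where }\alpha a=f,\ a\perp\ker\cA .
\]
This has its usual meaning when $f\in\ran\cA$. For $m\ge0$ let $K_0^m$ be the space of
tuples $(v_0,\dots,v_m)$ in $\dom\cB$ such that, with $v_{-1}=v_{-2}=0$,
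\begin{equation}\label{e:K}
\cA v_j+\cB v_{j-1}+\cC v_{j-2}=0\quad(0\le j\le m),\qquad
f:=\cB v_m+\cC v_{m-1}\in\ran|\cA|^{1/2} .
\end{equation}
On $K_0^m$ define the form
\[
D_0^m:=\langle\cC v_m,v_m\rangle+\langle\cA^{-1}f,f\rangle .
\]
Define $K_\infty^m$ and $D_\infty^m$ by interchanging $\cA$ and $\cC$. We omit the superscript
when $m=0$, so that
\begin{equation}\label{e:D}
\begin{aligned}
K_0&=\{v\in\ker\cA:\cB v\in\ran|\cA|^{1/2}\},&
D_0&=\langle\cC v,v\rangle+\langle\cA^{-1}\cB v,\cB v\rangle,\\
K_\infty&=\{v\in\ker\cC:\cB v\in\ran|\cC|^{1/2}\},&
D_\infty&=\langle\cA v,v\rangle+\langle\cC^{-1}\cB v,\cB v\rangle .
\end{aligned}
\end{equation}

A chain $z_j=(a_j,v_j,b_j)$ at zero is characterized by $\alpha v_j=a_{j-1}$ and
$b_j=\gamma v_{j-1}$. Substituting these into the equation defining $Z$ gives \eqref{e:K},
with $f=-\alpha\cJ_\cA a_m$. Conversely, each element of $K_0^m$ determines exactly one chain
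in this way, and $q(\cE z_m)=D_0^m$.

If the pencil is regular, Lemma~\ref{l:red} thus identifies $(K_0^m,D_0^m)$ with
$(\ker(\cU+1)^{m+1},q)$. For an admissible $N$, the space $N\cap E_0$ has dimension
$k_0\le\kappa$, so it lies in $\ker(\cU+1)^{\kappa+1}$. Hence $k_0=\nle(D_0^\kappa)$. If
$k_0>0$, then $N\cap E_0$ contains an eigenvector. So $k_0=0$ exactly when $D_0$ is positive
definite.

Finally, drop the assumption of regularity and suppose that $D_0$ is nondegenerate. Let
$z_0,z_1$ be a chain at zero, and let $\cF z'=0$. By \eqref{e:energy}, $\delta(z',z')=0$, and so
\[
0=-\delta(z_1,z')=[\cF z_1,\cE z']=[\cE z_0,\cE z'] .
\]
Nondegeneracy forces $z_0=0$. Thus all elements of a chain at zero vanish except the last.
In particular there is no nonzero null polynomial, so $d=0$, and $k_0=\nle(D_0)=\rmn(D_0)$.

The same statements hold at $\infty$, by reversal. Collecting these results gives the main
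theorem.

\begin{theorem}\label{t:main}
Let $\cA,\cC$ be bounded and self-adjoint, let $\cB$ be maximal accretive, and assume
\eqref{H}. Then
\[
\kr+\kc+\ki+k_0+k_\infty+d=\rmn(\cA)+\rmn(\cC).
\]
Furthermore:
\begin{enumerate}
\item[(a)] The pencil is regular if and only if $d=0$. In this case its spectrum in $\C_+$
consists of $\kr+\kc$ eigenvalues, counted with algebraic multiplicity, and
\[
k_0=\nle(D_0^\kappa),\qquad k_\infty=\nle(D_\infty^\kappa).
\]
Moreover, $k_0$ (respectively $k_\infty$) vanishes if and only if $D_0$ (respectively
$D_\infty$) is positive definite.
\item[(b)] If the forms \eqref{e:D} are nondegenerate, then the pencil is regular and
\[
\kr+\kc+\ki=\rmn(\cA)+\rmn(\cC)-\rmn(D_0)-\rmn(D_\infty).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \citep{BJK}, take $X$ to be the form domain of $\cA$. Then $\cA$ is
Fredholm and $\cB,\cC$ are compact, so \eqref{H} holds. Invertibility of $\cC$ gives
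$K_\infty=\{0\}$, and the two conditions on the kernel say that $K_0=\ker\cA$ and that $D_0$
is nondegenerate. For a Hamiltonian problem the energy is nondegenerate on the root space
of an isolated imaginary eigenvalue (see \citep{LZ}), so $\ki$ has its usual meaning and (b)
becomes \eqref{e:BJK}. The formula of \citep{LZ} for invertible $L$ is the case $\cA=0$,
$\cB=-J$, $\cC=L^{-1}$.
\end{remark}

\begin{remark}
The new terms do occur. The scalar pencil $\cP(\lambda)=-1$ has $k_\infty=1$, and
\[
\cP(\lambda)=\begin{pmatrix}0&1&\lambda\\1&0&0\\-\lambda&0&0\end{pmatrix}
\]
has $d=\kappa=1$. Note also that the Krein index must be computed from the energy on the
whole root space. The expression $\rmn(-\lambda\cP'(\lambda))$ given in \citep{BJK} is meant
for semisimple eigenvalues: for $\cP(\lambda)=(\lambda-\rmi)^2$ it vanishes at
$\lambda=\rmi$, whereas $k(\rmi)=\kappa=1$.
\end{remark}

\begin{remark}
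Suppose that the coefficients are real, so that $\kc$ and $\ki$ are even, and that the
pencil is regular with $\kappa=1$. Then there is an unstable eigenvalue if and only if
both forms \eqref{e:D} are positive definite. This criterion, which is of the type found
in \citep{SS}, includes all borderline cases.
\end{remark}

\subsection{Necessity of the hypothesis}

We now drop \eqref{H} and ask when the essential spectrum can be left out of the count. Call
$\lambda\in\rmi\R$ \emph{essentially nonpositive} if there is a weakly null sequence of unit
vectors $(a_n,v_n)$, with $a_n\perp\ker\cA$ and $v_n\in\dom\cB$, such that
\begin{equation}\label{e:weyl}
\alpha v_n-\lambda a_n\to0,\qquad\alpha\cJ_\cA a_n+\cB v_n+\lambda\cC v_n\to0,\qquad
\limsup_{n\to\infty}q(a_n,\gamma v_n)\le0 .
\end{equation}
For $\lambda\ne0$ this amounts to a Weyl sequence for $\cP(\lambda)$ along which
$\limsup\langle(\cA+|\lambda|^2\cC)v_n,v_n\rangle\le0$. Call $\infty$ essentially nonpositive
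if zero is so for the reversed pencil. This notion is the negation of ``type $\pi_+$''
\citep{AJT,PT}. For self-adjoint operators in Krein spaces, the link between such sign
conditions and finite negative index is known from \citep{LMM,AJT}; the argument below
allows damping and needs no spectral function.

First suppose that \eqref{H} and \eqref{e:weyl} both hold. Since $\Pi_-$ has finite rank, the
last condition in \eqref{e:weyl} gives $a_n\to0$ and $\gamma v_n\to0$. The other two then give
$\alpha v_n\to0$ and $\cB v_n\to0$. By Lemma~\ref{l:fred} $v_n\to0$, which is impossible. As
\eqref{H} is invariant under reversal, $\infty$ is not essentially nonpositive either.

Conversely, suppose that $\cP(\lambda)$ is Fredholm on $\C_+$ and that no point of
$\rmi\R\cup\{\infty\}$ is essentially nonpositive. We show that $\kappa<\infty$, and may assume
that $\dim Y=\infty$. Choose a Fredholm operator $\cQ:Y\to Z$ with $(\cF-\cE)\cQ=1+\cK$, where
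$\cK$ has finite rank, and now put $\cU=(\cF+\cE)\cQ$. Let $\mathsf u$ and $\mathsf j$ be the
images of $\cU$ and $\cJ$ in the Calkin algebra. By \eqref{e:energy},
$\mathsf u^*\mathsf j\,\mathsf u\le\mathsf j$. Moreover,
\[
\cU-\zeta=(1-\zeta)(\cF-\lambda\cE)\cQ+\zeta\cK,\qquad\lambda=\frac{\zeta+1}{\zeta-1},
\]
is Fredholm for $|\zeta|>1$, so $\mathsf u$ has spectral radius at most one.

We claim that for each $|\zeta|=1$ there is an $m>0$ for which
$\mathsf j+m(\mathsf u-\zeta)^*(\mathsf u-\zeta)$ is positive and invertible. If not, then for
each $n$ the essential spectrum of $\cJ+n(\cU-\zeta)^*(\cU-\zeta)$ meets $(-\infty,0]$, and we
can choose an orthonormal sequence with
\[
q(x_n)+n\|(\cU-\zeta)x_n\|^2\le1/n .
\]
Then $(\cU-\zeta)x_n\to0$ and $\limsup q(x_n)\le0$. The weakly null sequence
$z_n=\cQ x_n=(a_n,v_n,b_n)$ satisfies
\[
2\cE z_n=(\zeta-1)x_n+o(1),\qquad2\cF z_n=(\zeta+1)x_n+o(1).
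\]
If $\zeta\ne1$, then $(\cF-\lambda\cE)z_n\to0$ while $\cE z_n$ stays away from zero, and after
normalization $(a_n,v_n)$ satisfies \eqref{e:weyl}. If $\zeta=1$, then $(b_n,v_n)$ shows in the
same way that $\infty$ is essentially nonpositive. This proves the claim.

The property in the claim is open in $\zeta$ and is preserved when $m$ increases. By
compactness, a single $m$ works for all $|\zeta|=r$ with $r>1$ close to one. For such $\zeta$,
\[
(\mathsf u-\zeta)^{-1*}\,\mathsf j\,(\mathsf u-\zeta)^{-1}\ge-m .
\]
Expand the resolvents in powers of $\zeta^{-1}$ and average over the circle $|\zeta|=r$. Since
$\mathsf u^{*n}\mathsf j\,\mathsf u^n\le\mathsf j$,
\[
-m\le\sum_{n\ge0}r^{-2n-2}\,\mathsf u^{*n}\mathsf j\,\mathsf u^n\le\frac{\mathsf j}{r^2-1} .
\]
Letting $r\to1$ gives $\mathsf j\ge0$. Hence $\Pi_-$ is compact, that is, $\kappa<\infty$. We
conclude:

\begin{theorem}\label{t:nec}
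Hypothesis \eqref{H} holds if and only if $\cP(\lambda)$ is Fredholm for every
$\lambda\in\C_+$ and no point of $\rmi\R\cup\{\infty\}$ is essentially nonpositive.
Consequently, set $k(\lambda)=\infty$ at the non-Fredholm points of $\C_+$ and at the
essentially nonpositive points. Then the left-hand side of \eqref{e:main} is finite exactly
when \eqref{H} holds, and \eqref{e:main} is valid in $\{0,1,\dots,\infty\}$ for every pencil
which has closed range at some point of $\C_+$.
\end{theorem}

\begin{remark}
Without closed range the formula is false, whether or not the essential spectrum is counted.
On $X=L^2(-1,1)$ let $\cA v=-\int_{-1}^1v$, $\cB v=\rmi xv$ and $\cC=0$, so that $\kappa=1$.
No $\cP(\lambda)$ is Fredholm. Since $1/x\notin X$, we also have $Z=\{0\}$, so $d=0$ and all
root spaces are trivial. The left-hand side of \eqref{e:main} is therefore $\infty$ or $0$,
depending on the convention.
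\end{remark}

\subsection{Two cases in which the count is exact}

In general \eqref{e:main} does not say how the index is divided between $\kr+\kc$ and $\ki$.
We now give two situations in which this can be decided.

\step{Damped pencils.} If $z_0$ begins a chain at a point of $\rmi\R\cup\{\infty\}$, then
\eqref{e:energy} gives
\begin{equation}\label{e:undamped}
\Re\langle\cB v_0,v_0\rangle=0 .
\end{equation}
Suppose that this forces $v_0=0$. One of $a_0,b_0$ then vanishes by the chain equation, and
the other by the equation defining $Z$. So all these root spaces are trivial, and $d=0$ by
\eqref{e:S}.

Next let $\cP$ be any regular pencil satisfying \eqref{H}, and replace $\cB$ by
$\cB+\epsilon\cD$ with $\cD$ bounded and positive definite. The space $Y$ does not change, and
$\cP(s)+\epsilon s\cD$ is invertible for small $\epsilon>0$. By \eqref{e:res} and
\eqref{e:cayley}, the Cayley transform converges in norm as $\epsilon\to0$. The continuity
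statement of Lemma~\ref{l:count} now gives:

\begin{proposition}\label{p:damped}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] If $\Re\langle\cB v,v\rangle>0$ for all nonzero $v\in\dom\cB$, then the pencil is
regular and $\kr+\kc=\rmn(\cA)+\rmn(\cC)$.
\item[(b)] Suppose that $\cP$ is regular, and let $\cD$ be bounded with
$\langle\cD v,v\rangle>0$ for $v\ne0$. For small $\epsilon>0$ the pencil
$\cP(\lambda)+\epsilon\lambda\cD$ has $\kappa$ eigenvalues in $\C_+$. As $\epsilon\to0$, exactly
$k(\lambda)$ of them converge to each $\lambda\in\overline{\C_+}\cup\{\infty\}$.
\end{enumerate}
\end{proposition}

Part (a) extends the pencil count of \citep{CLW} to damping which is not coercive and to a
mass which may be singular or indefinite. Part (b) shows that the local indices are
intrinsic: $k(\lambda)$ is the number of instabilities which weak friction produces at
$\lambda$. For matrices compare \citep{MO}.

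\step{Reversible pencils.} Suppose that $\cB^*=-\cB$, and that there is a self-adjoint unitary
$\cR$ which commutes with $\cA$ and $\cC$ and satisfies $\cR\cB=-\cB\cR$. With $X_\rme$ and
$X_\rmo$ the eigenspaces of $\cR$ for $+1$ and $-1$, put
\[
\kappa_\rme=\rmn(\cA|_{X_\rme})+\rmn(\cC|_{X_\rmo}),\qquad
\kappa_\rmo=\rmn(\cA|_{X_\rmo})+\rmn(\cC|_{X_\rme}).
\]
The involution $\widetilde\cR(a,c)=(\cR a,-\cR c)$ commutes with $\cJ$. It splits $Y$
orthogonally into an even and an odd part, on which $q$ has $\kappa_\rme$ and $\kappa_\rmo$
negative directions.

Assume \eqref{H} and regularity. On $\sum_{\lambda\in\C}E_\lambda$ define
$\cT=s(\cU+1)(\cU-1)^{-1}$. By \eqref{e:cayley}, two vectors of this space satisfy $\cT w=w'$
exactly when $(w,w')=(\cE z,\cF z)$ for some $z\in Z$. We have $E_\lambda=\gker(\cT-\lambda)$,
and $\cT$ is skew-symmetric for $[\cdot,\cdot]$ by \eqref{e:energy}. So $E_\lambda$ and $E_\mu$
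are orthogonal unless $\lambda+\bar\mu=0$. The map $(a,v,b)\mapsto(\cR a,-\cR v,\cR b)$
preserves $Z$ and sends $(\cE z,\cF z)$ to $(\widetilde\cR\cE z,-\widetilde\cR\cF z)$. Hence
$\widetilde\cR E_\lambda=E_{-\lambda}$ and $\cT\widetilde\cR=-\widetilde\cR\cT$.

Let $N$ be admissible, and let $N_+$ be the sum of the spaces $N\cap E_\lambda$ with
$\Im\lambda>0$. Then $\widetilde\cR N_+$ is orthogonal to $N_+$ and meets it trivially. So both
$(1+\widetilde\cR)N_+$ and $(1-\widetilde\cR)N_+$ are nonpositive and have the dimension of
$N_+$. This gives $\dim N_+\le\min(\kappa_\rme,\kappa_\rmo)$. The same holds for
$\Im\lambda<0$, and therefore $\kc+\ki\le2\min(\kappa_\rme,\kappa_\rmo)$.

Now suppose that $\kappa_\rmo=0$, so that $q$ is positive definite on odd vectors. On the odd
part of $E_0$ the operator $\cT^2$ is symmetric and locally nilpotent, so it vanishes. Hence
$\cT^3=0$ on $E_0$. Let $w=w_\rme+w_\rmo\in N\cap E_0$. The vector $\cT^2w=\cT^2w_\rme$ lies in
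the nonpositive space $N$, and $q(\cT^2w)=[\cT^4w,w]=0$. Consequently
\[
0=[\cT^2w,w]=[\cT^2w_\rme,w_\rme]=-q(\cT w_\rme),
\]
and since $\cT w_\rme$ is odd, $\cT w_\rme=0$. We have $q(w_\rme)\le q(w)\le0$, and $w_\rme=0$
implies $w=0$. Thus $w\mapsto w_\rme$ maps $N\cap E_0$ injectively onto a nonpositive subspace
of $\ker\cT$, which shows that $k_0=\nle(D_0)$.

Replacing $\cR$ by $-\cR$ interchanges $\kappa_\rme$ and $\kappa_\rmo$, and so does reversing
the pencil. The same conclusion therefore holds if $\kappa_\rme=0$, and at infinity. This
proves:

\begin{theorem}\label{t:rev}
For a regular reversible pencil satisfying \eqref{H},
\[
\kc+\ki\le2\min(\kappa_\rme,\kappa_\rmo),\qquad\kr\ge|\kappa_\rme-\kappa_\rmo|-k_0-k_\infty .
\]
If $\kappa_\rme=0$ or $\kappa_\rmo=0$, then $\kc=\ki=0$ and, whether or not the forms
\eqref{e:D} are degenerate,
\[
\kr=\rmn(\cA)+\rmn(\cC)-\nle(D_0)-\nle(D_\infty).
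\]
\end{theorem}

\begin{remark}
For first-order systems the lower bound on $\kr$ is due to Grillakis \citep{Gr} and Jones
\citep{Jo}, and the exact count corresponds to the theorem of Lin and Zeng on separable
Hamiltonian systems \citep{LZ2}.
\end{remark}

\section{Applications to second-order in time systems}\label{s:4}

We give two applications. The first involves a singular mass, partial damping and
continuous spectrum at the same time. The second returns to the main example of \citep{BJK}.

\subsection{Example: wave equations with degenerate inertia and local damping}

Let $\Omega\subset\R^n$ be open and connected, and consider
\begin{equation}\label{e:wave}
\rho\,\partial_t^2u+(\beta+\rmi g)\,\partial_tu-\Delta u+Vu=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $\rho,\beta,g,V$ are bounded real functions with $\rho,\beta\ge0$. Assume that $\beta>0$
on some nonempty open set $\omega$, that $V+\rho+\beta$ has a positive lower bound outside a
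bounded set, and that $\rmn(-\Delta+V)<\infty$. The operator $-\Delta+V$ may have essential
spectrum reaching down to zero.

Take $X=H_0^1(\Omega)$, and let $\cA,\cB,\cC$ represent the forms of $-\Delta+V$,
$\beta+\rmi g$ and $\rho$. The real part of $\cP(1)$ is coercive up to a compact term, so
\eqref{H} holds. We use unique continuation \citep[Section~17.2]{Ho}: an $H^1_{\mathrm{loc}}$
solution of $\Delta v=Wv$ in $\Omega$, with $W$ bounded, which vanishes on $\omega$ vanishes
identically. In particular the coefficients have no common kernel.

If $z_0$ begins a chain at $\lambda\in\rmi\R$, then $\cP(\lambda)v_0=0$, and $v_0$ vanishes on
$\omega$ by \eqref{e:undamped}. So $v_0=0$, and hence $z_0=0$. Thus $\ki=k_0=d=0$, and only
$k_\infty$ remains to be found. Put
\[
\Sigma=\{\rho+\beta+|g|>0\},\qquad K=\{v\in H^1_0(\Omega):v=0\text{ a.e.\ on }\Sigma\}.
\]
The range of $\gamma$ corresponds to the functionals given by $\rho^{1/2}h$ with $h\in L^2$.
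So $v\in K_\infty$ means that $\rho v=0$ and $(\beta+\rmi g)v=\rho^{1/2}h$. The left side of the
last equation vanishes where $\rho>0$, and the right side where $\rho=0$, so both are zero.
Hence $K_\infty=K$, and $D_\infty$ is the form of $-\Delta+V$.

Now let $(v_0,\dots,v_m)\in K_\infty^m$ with $m\ge1$. Then $v_0\in K$, and for some $h\in L^2$,
\[
(-\Delta+V)v_0=\rho^{1/2}h-(\beta+\rmi g)v_1 .
\]
The right side lies in $L^2$ and vanishes off $\Sigma$. Therefore $v_0\in H^2_{\mathrm{loc}}$,
and so the left side vanishes almost everywhere on $\{v_0=0\}\supset\Sigma$. Thus
$(-\Delta+V)v_0=0$, and $v_0=0$ by unique continuation. By induction only the last entry of
the tuple can be nonzero, and $k_\infty=\nle(D_\infty)$. Theorem~\ref{t:main} now gives:

\begin{theorem}
Under the assumptions above, the spectrum of \eqref{e:wave} in $\C_+$ consists of exactly
\[
\rmn(-\Delta+V)-\nle\bigl((-\Delta+V)|_K\bigr)
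\]
eigenvalues, counted with algebraic multiplicity.
\end{theorem}

The number of instabilities thus depends on $\rho$, $\beta$ and $g$ only through the set where
all three vanish. Each nonpositive Dirichlet eigenvalue of that set removes one instability,
including an eigenvalue which is exactly zero.

\subsection{Example: periodic waves of the ``good'' Boussinesq equation}

Consider
\[
\partial_t^2u+\partial_x^2\bigl(\partial_x^2u-u+f(u)\bigr)=0,
\]
with $f$ smooth. The profile of a traveling wave $U(x-ct)$ which is periodic solves
$U''-(1-c^2)U+f(U)=\mathrm{const}$. Let $U$ be any nonconstant such profile, with least period
$2L$. After a translation $U$ is even, and $U'\ne0$ on $(0,L)$. Let $\Pi_0$ be the orthogonal
projection of $L^2_{\mathrm{per}}[-L,L]$ onto the functions of mean zero, and on these
functions set
\[
\cM=\Pi_0\cL\Pi_0,\qquad\cL=-\partial_x^2+1-c^2-f'(U).
\]
Inner products and norms below are those of $L^2$. A $2L$-periodic eigenfunction with
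$\lambda\ne0$ has mean zero. Writing it as $v'$, one obtains as in \citep[Section~4.2]{BJK} the
pencil
\[
-\partial_x\cM\partial_x-2c\lambda\partial_x+\lambda^2 .
\]
Take $X$ to be the mean-zero functions in $H^2_{\mathrm{per}}$. Then $\cA$ is Fredholm with
$\rmn(\cA)=\rmn(\cM)<\infty$, the operators $\cB$ and $\cC$ are compact, and $\cC$ is positive
definite. So \eqref{H} holds and $K_\infty=\{0\}$, and the pencil is regular because $D_\infty$
is trivially nondegenerate.

The pencil is reversible with $(\cR v)(x)=-v(-x)$. The function $U'$ is a Dirichlet
eigenfunction of $\cL$ on $(0,L)$, with eigenvalue zero and no interior zeros, so it is the
ground state. Hence $\cM\ge0$ on odd functions, with kernel spanned by $U'$. The space $X_\rmo$
consists of the even functions $v$, for which $v'$ is odd. Thus $\kappa_\rmo=0$, and
Theorem~\ref{t:rev} applies.

It remains to compute $D_0$. We have $\ker\cA=\{v:v'\in\ker\cM\}$. If $c=0$, then
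$D_0=\|v\|^2$. If $c\ne0$, then $v\in\ker\cA$ lies in $K_0$ exactly when $v\perp\ker\cM$. In
that case $\cA y=\cB v$ is solved by $y'=2c\cM^{-1}v$, so that
\[
D_0=\|v\|^2+4c^2\langle\cM^{-1}v,v\rangle .
\]
Even and odd functions are orthogonal for this form, and it is positive on the odd ones. The
even functions in $\ker\cA$ are the multiples of $\Pi_0U$. We have proved:

\begin{theorem}\label{t:gB}
For every nonconstant periodic traveling wave of the ``good'' Boussinesq equation, and
perturbations having the least period of the wave,
\[
\kc=\ki=0,\qquad\kr=\rmn(\Pi_0\cL\Pi_0)-\theta .
\]
Here $\theta=1$ if $\Pi_0U\perp\ker\cM$ and
$\|\Pi_0U\|^2+4c^2\langle\cM^{-1}\Pi_0U,\Pi_0U\rangle\le0$, and $\theta=0$ otherwise.
\end{theorem}

\begin{remark}
In the nondegenerate case the right-hand side is the index found in \citep[Lemma~4.2]{BJK}.
For $f(u)=u^3$ and $f(u)=u^5$ there are waves for which it equals two. For these only
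$\kr+\kc+\ki=2$ was established in \citep[Section~4.2.1]{BJK}, where spectral stability with
$\ki=2$ and oscillatory instability with $\kc=2$ were raised as possibilities.
Theorem~\ref{t:gB} excludes both. Such a wave has two positive eigenvalues, counting
multiplicity, and a periodic wave is spectrally stable if and only if its index is zero.
\end{remark}

\end{document}
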